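# When is subsampling ridge regularization? A finite-sample criterion and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Patil and Kuchibhotla showed that averaging ridge estimators over all subsamples gives the same limiting risk as one ridge estimator with a larger penalty. We characterize when the two estimators agree on an arbitrary fixed design. If the regularized Gram matrix is well conditioned, they agree for all responses if and only if the ridge hat matrix is entrywise close to a multiple of the identity. For random designs we prove the equivalence uniformly in the subsample size and the penalty, including ridgeless ensembles. The rate is $\sqrt{\log n/n}$ for light-tailed features, and this is optimal. At the interpolation threshold the equivalence fails: the full ensemble is exactly Cauchy.

## 1. Setting and previous results

Let $X\in\mathbb R^{n\times p}$ have rows $x_i$, and let $K=XX^\top$. Fix a subsample size $k$ and a penalty $\alpha\ge0$; in the notation of [1], $\alpha=k\lambda$. Put
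$$q=k/n,\qquad A=K+\alpha I .$$
For $S\subseteq[n]$, let $G_S$ be the inverse of the principal submatrix $A_S$, padded with zeros. Let $\bar G$ be the average of $G_S$ over all $k$-subsets. The full ensemble and the ridge estimator are
$$\tilde\beta_{k,\alpha}=X^\top\bar Gy,\qquad \hat\beta_\mu=X^\top(K+\mu I)^{-1}y .$$

Du, Patil and Kuchibhotla [1] assume a linear model, $p/n\to\phi$, and $x_i=\Sigma^{1/2}z_i$ with i.i.d. coordinates. Their Theorem 2.3 says that three limiting risks coincide: those of the best ridgeless ensemble, the best ridge estimator, and the best ridge ensemble. They also study generalized cross-validation (GCV) uniformly in $k$ at fixed $\lambda$.

The strongest extensions I know are the following.

- Patil and Du [2] keep the feature model and allow general responses. They obtain asymptotic equivalence of linear functionals and quadratic risks.
- Du and Patil [3] instead assume that the sampling matrix and the Gram matrix are infinitesimally free. They identify the equivalent penalty $\mu$ by
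$$(1-\mathrm{df}(\mu)/n)(1-\alpha/\mu)=1-q,\qquad \mathrm{df}(\mu)=\operatorname{tr}K(K+\mu I)^{-1}. \tag{1}$$
They also treat random features and inner-product kernels in the proportional regime.

These equivalences concern fixed limiting parameters, have no rate, and rest on sufficient conditions.

There is related work on GCV for finite ensembles [4] and on limiting risks of bagged M-estimators [5]. For fixed matrices, Kunisky [6] finds the limiting spectrum of random subsets of incoherent tight frames. Niu, Liao, Ling and Mahoney [7] describe the bias of sampled inverses by a reweighting, when the sample size exceeds the effective dimension by a logarithmic factor. Under determinantal rather than uniform sampling, $\mathbb EG_S$ is exactly a ridge resolvent [8].

## 2. Results

Matrix norms are operator norms. Define
$$\Delta(t)=\|(A+tI)\bar G-I\| .$$
The ensemble fitted to $y$ equals ridge with penalty $\alpha+t$ fitted to $y'=(A+tI)\bar Gy$, and $\|y'-y\|\le\Delta(t)\|y\|$. Thus $\Delta(t)$ compares the estimators for all responses at once.

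If $k<\operatorname{rank}A$ or $A\succ0$, there is a unique $t_*\ge0$ with $\operatorname{tr}A(A+t_*I)^{-1}=k$. Put
$$\mu=\mu(k,\alpha)=\alpha+t_*,\quad R=(A+t_*I)^{-1},\quad H=AR=I-t_*R,\quad \Delta=\Delta(t_*).$$
This is the penalty in (1). Set
$$d=\max_i|H_{ii}-q|,\qquad \varphi=\max_j\sum_{i\ne j}H_{ij}^4,\qquad \varepsilon=\max_{i,j}|(H-qI)_{ij}| .$$
If $P=KR$ is the ridge hat matrix and $\mu>0$, then $H-qI=(t_*/\mu)\big(P-\frac{\mathrm{df}(\mu)}nI\big)$. So these quantities are computable from one ridge fit.

### 2.1 Fixed designs

**Theorem 1.** Let $\tau>0$ and $\tau\le q\le1-\tau$. Suppose $A\succ0$ and $\max_iA_{ii}\le\kappa\lambda_{\min}(A)$. The constants below depend only on $\tau,\kappa$, and in (c) on $\gamma$.

**(a)** $d\le\Delta$ and $\varphi\le C(\Delta+n^{-1/2})$.

**(b)** If also $\|A\|\le\kappa\lambda_{\min}(A)$, then
$$\Delta\le C\big(d+\sqrt\varphi+n^{-1/2}\big)\qquad\text{and}\qquad \Delta\le C\inf_{t\in\mathbb R}\Delta(t).$$

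**(c)** Without this extra assumption, $\Delta\le Cn^\gamma(d+\sqrt\varphi)+Cn^{-1/2}$ for every $\gamma>0$.

Since $0\preceq H\preceq I$, we have $\sqrt\varphi\le\varepsilon$ and $\varepsilon^4\le\max(d,\varphi)$. In the setting of (b), therefore,
$$c\,\varepsilon^4-Cn^{-1/2}\ \le\ \inf_t\Delta(t)\ \le\ C(\varepsilon+n^{-1/2}).$$
Along any sequence of such designs, **the ensemble is equivalent to some ridge estimator if and only if $\varepsilon\to0$.** No randomness of $X$ or $y$ is assumed, and $p$ is arbitrary.

Here are two examples with $\alpha\asymp n$.

- If $K=n\Pi$ for a projection $\Pi$ with constant diagonal, then $d=0$ and $\Delta\le C(\max_{i\ne j}|\Pi_{ij}|+n^{-1/2})$.
- If every row $i$ has a duplicate $i'$, then $P_{ii'}=P_{ii}$. Under the hypotheses of Theorem 1, the equivalence then fails whenever $\mathrm{df}(\mu)\asymp n$, even if all leverages are equal.

When the leverages are unequal, ridge is replaced by a weighted ridge that equalizes the diagonal of $H$.

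**Corollary 2.** In the setting of Theorem 1(b), there is a positive diagonal matrix $\Lambda$ such that $H^\Lambda=A(A+\Lambda)^{-1}$ has constant diagonal $q$, and
$$\|(A+\Lambda)\bar G-I\|\le C\Big(\max_{i\neq j}|H^\Lambda_{ij}|+n^{-1/2}\Big).$$

Here $X^\top(A+\Lambda)^{-1}y$ minimizes $\sum_i(y_i-x_i^\top b)^2/(\alpha+\Lambda_{ii})+\|b\|^2$.

Part (c) covers kernel matrices with large eigenvalues, outside the proportional regime.

**Corollary 3.** Let $z_1,\dots,z_n$ be i.i.d. uniform on the unit sphere of $\mathbb R^D$. Let $x_i=\Psi(z_i)$, where $\Psi$ is an $L$-Lipschitz map into the radius-$L$ ball of a Hilbert space. If $\alpha\in[1/L,L]$ and $q\in[\tau,1-\tau]$, then for every $\gamma>0$,
$$\Delta=O_P\big(n^\gamma(D^{-1/2}+n^{-1/2})\big).$$
In particular, $\Delta\to0$ in probability whenever $n\to\infty$ and $n\le D^{O(1)}$.

### 2.2 Random designs and ridgeless ensembles

Fix $\tau\in(0,1)$ and let $n\to\infty$. Assume that the rows are i.i.d. copies of a vector $x$ with $\mathbb Exx^\top=\Sigma$, and that
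$$\tau\le p/n\le1/\tau,\qquad \tau I\preceq\Sigma\preceq I/\tau,\qquad \mathbb P(\|K\|\le n/\tau)\to1 .$$
The coordinates of $x$ may be dependent. We use two conditions.

**(Q)** For some $r=r_n\ge2$ and $\omega=\omega_n\ge\sqrt{r/n}$,
$$\|x^\top Mx-\operatorname{tr}\Sigma M\|_{L^r}\le\omega n\ \text{ for all }0\preceq M\preceq I,\qquad \psi_n:=(n\omega^r)^{1/(r+2)}\to0 .$$

**(S)** For some $c_0>0$, we have $\mathbb P(x^\top\Pi x\le c_0un)\le u^{c_0n}$ for all $u\in(0,1]$ and all orthogonal projections $\Pi$ of rank at least $\tau p$.

Standard results give the following examples.

- In the feature model of [1], with $4+\delta$ moments, (Q) holds with $r=2+\delta/2$ and $\omega\asymp n^{-1/2}$ [9, Lemma B.26]. Then $\psi_n\asymp n^{-\delta/(16+2\delta)}$.
- Suppose those coordinates are sub-Gaussian, or $x$ is centered with dimension-free convex concentration. The Hanson–Wright inequality [10] gives (Q) with $r=\log n$ and $\psi_n\asymp\omega\asymp\sqrt{\log n/n}$.
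- If $x=\Sigma^{1/2}z$ and $z$ has independent coordinates with uniformly bounded densities, (S) holds for every small $\tau$. Indeed, each $m$-dimensional projection of $z$ has density at most $C^m$ [11].

Let $k_0=\lfloor(1-\tau)\min(n,p)\rfloor$. Among pairs with $1\le k\le n$ and $\alpha\ge0$, define
$$\mathcal D_1=\{(k,\alpha):\alpha+\lambda_{\min}(K)\ge\tau n\},\qquad \mathcal D_2=\{(k,\alpha):k\le k_0\}.$$
Let $\operatorname{Risk}(b)=\mathbb E(y_0-x_0^\top b)^2$, for any test distribution with $\mathbb Ey_0^2$ and $\|\mathbb Ex_0x_0^\top\|$ bounded. For a smoothing matrix $P$, let
$$\operatorname{gcv}(P)=\frac{\|y-Py\|^2/n}{(1-\operatorname{tr}P/n)^2}.$$

**Theorem 4.** Assume (Q). Let $\mathcal D=\mathcal D_1$, or $\mathcal D=\mathcal D_1\cup\mathcal D_2$ if (S) also holds. Let $y$ depend on $X$ arbitrarily, with $\|y\|^2=O_P(n)$.

**(a)** The suprema over $\mathcal D$ of the following three quantities are $O_P(\psi_n)$:
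$$\Delta,\qquad \|\tilde\beta_{k,\alpha}-\hat\beta_{\mu(k,\alpha)}\|,\qquad |\operatorname{Risk}(\tilde\beta_{k,\alpha})-\operatorname{Risk}(\hat\beta_{\mu(k,\alpha)})|.$$

**(b)** The supremum of $|\operatorname{gcv}(K\bar G)-\operatorname{gcv}(KR)|$ over all pairs with $\alpha\ge\tau n$ is $O_P(\psi_n)$. Under (S), so is its supremum over $\mathcal D_2$.

**(c)** Under (S), the following quantities differ by $O_P(\psi_n)$:
$$\min_{k\le k_0}\operatorname{Risk}(\tilde\beta_{k,0}),\qquad \inf_{\mu>0:\ \mathrm{df}(\mu)\le k_0}\operatorname{Risk}(\hat\beta_\mu),\qquad \inf_{k\le k_0,\ \alpha\ge0}\operatorname{Risk}(\tilde\beta_{k,\alpha}).$$

Part (c) is a version of Theorem 2.3 of [1] for the realized risks. It has a rate and needs no response model or limiting spectrum. In the bounded-density example, its range includes $\mu=n\lambda$ for any fixed $\lambda>0$ once $\tau$ is small. Parts (a) and (b) transfer any GCV guarantee for ridge to ensembles, jointly in $(k,\alpha)$.

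**Theorem 5 (sharpness).** Let $\alpha=0$.

**(a)** Suppose $X$ has i.i.d. $N(0,1)$ entries, $\tau\le p/n\le1/\tau$ and $1\le k\le k_0$. Then $\inf_t\Delta(t)\ge c\sqrt{\log n/n}$ with probability tending to one.

**(b)** Suppose $k=p\le n$ and the rows are i.i.d. $N(0,\Sigma)$ with $\Sigma\succ0$. Let $y=X\beta_0+\nu\xi$, with $\nu>0$ and $\xi\sim N(0,I_n)$ independent of $X$. Then
$$\Sigma^{1/2}(\tilde\beta_{p,0}-\beta_0)\ \overset{d}{=}\ \nu\,g/|g_0|,$$
where $g\sim N(0,I_p)$ and $g_0\sim N(0,1)$ are independent.

The law in (b) does not depend on $n$, so the average of all $\binom np$ interpolators has the same law as one of them. Its excess risk is distributed as $\nu^2\chi_p^2/\chi_1^2$, which diverges with $p$. In contrast, for $\phi<1$ the limiting full-ensemble risk curve extends continuously through $k/p=1$ [1, 5]. Full-ensemble limit statements that allow $k=p$ and $\lambda=0$, such as [1, Proposition 3.6], therefore need this point excluded.

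**Scope.** The two bounds in Theorem 1 match in $d$ but differ by a square root in $\varphi$. For ridgeless ensembles with ill-conditioned $K$ we use (S), which [1] does not assume. Theorem 4 gives convergence in probability and makes no claim outside $\mathcal D$.

## 3. Two deterministic lemmas

In this section $A\succeq0$ has invertible $k\times k$ principal submatrices. For $i\notin T$ and $S=T\cup\{i\}$, let
$$\sigma_i(T)=A_{ii}-(AG_TA)_{ii}$$
be the Schur complement. It is nonincreasing in $T$ and lies in $[\lambda_{\min}(A),A_{ii}]$. Block inversion gives
$$(G_S)_{ii}=\frac1{\sigma_i(T)},\qquad G_S-G_T=\sigma_i(T)G_Se_ie_i^\top G_S,\qquad (G_Sy)_i=\frac{(y-AG_Ty)_i}{\sigma_i(T)}. \tag{2}$$
Also $G_SAG_S=G_S$, $AG_SA\preceq A$, and $y-AG_Ty$ vanishes on $T$. Since $(AG_S)_{ii}=1_{i\in S}$,
$$(A\bar G)_{ii}=q. \tag{3}$$

Let $T$ and $S$ be uniform subsets of sizes $k-1$ and $k$. Write $\mathbb E_i$ for the average over $T$ conditional on $i\notin T$, and put $N=n-k+1$. The first lemma is a leave-one-out argument in the spirit of [12].

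**Lemma 6.** For $s\ge0$, put $t=Ns/k$ and
$$\eta^2=\max_i\mathbb E_i\big(s/\sigma_i(T)-1\big)^2,\qquad \rho^2=\sup_{\|y\|=1}\mathbb E\|y-AG_Ty\|^2 .$$
Then
$$\Delta(t)\le\rho\Big(\eta+\sqrt{\|A\|\,\mathbb E\|G_S\|/(kN)}\Big).$$
Moreover $\rho\le1+\sqrt{\|A\|\|\bar G\|}$. If $A\succ0$, then also $\rho\le\sqrt{N/k}\,\max_iA_{ii}/\lambda_{\min}(A)$.

*Proof.* Fix a unit vector $y$ and put $r_T=y-AG_Ty$. By (2),
$$(t\bar Gy-\mathbb Er_T)_i=\frac Nn\,\mathbb E_i\big[r_{T,i}\,(s/\sigma_i(T)-1)\big].$$
Since $\frac Nn\sum_i\mathbb E_ir_{T,i}^2=\mathbb E\|r_T\|^2$, Cauchy–Schwarz gives $\|t\bar Gy-\mathbb Er_T\|\le\eta\rho$.

Now draw $i$ uniformly from $T^c$ and set $S=T\cup\{i\}$. By (2),
$$(A+tI)\bar Gy-y=(t\bar Gy-\mathbb Er_T)+\mathbb E[r_{T,i}AG_Se_i].$$
We have $\mathbb Er_{T,i}^2\le\rho^2/N$. For a unit vector $u$,
$$\mathbb E(u^\top AG_Se_i)^2=\frac1k\mathbb E\|G_SAu\|^2\le\frac1k\mathbb E\big[\|G_S\|\,u^\top AG_SAu\big]\le\frac{\|A\|\,\mathbb E\|G_S\|}k .$$
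Cauchy–Schwarz now proves the main bound.

The first bound on $\rho$ follows from $\mathbb E\|AG_Ty\|^2\le\|A\|\,\mathbb E\,y^\top G_Ty\le\|A\|\|\bar G\|$. The second follows from $\mathbb E\|r_T\|^2=N\,\mathbb E[\sigma_i(T)^2(G_Sy)_i^2]$. ∎

**Lemma 7.** Suppose $t_*$ exists, $t\ge0$, $A+tI\succ0$ and $\Delta(t)\le1/2$. Then
$$|t_*-t|\le2\|A+tI\|\Delta(t),\qquad \Delta\le4\operatorname{cond}(A+tI)\,\Delta(t).$$

*Proof.* Let $H_t=A(A+tI)^{-1}$. Since $A\bar G-H_t=H_t((A+tI)\bar G-I)$, equation (3) gives $|k-\operatorname{tr}H_t|\le\Delta(t)\operatorname{tr}H_t$. On the other hand,
$$|k-\operatorname{tr}H_t|=|t_*-t|\operatorname{tr}(H_tR)\ge\frac{|t_*-t|\operatorname{tr}H_t}{\|A\|+t+|t_*-t|}.$$
This proves the first claim. For the second, use $\Delta\le\Delta(t)+|t_*-t|\|\bar G\|$ and $\|\bar G\|\le\frac32\|(A+tI)^{-1}\|$. ∎

## 4. Proof of Theorem 1

Rescale so that $\lambda_{\min}(A)=1$. Monotonicity and concavity of $a\mapsto a/(a+t_*)$ give
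$$(1-q)/q\le t_*\le\kappa(1-q)/q .$$

### 4.1 A deletion flow

We start from ridge on the full sample and delete observations while lowering the penalty. This is a version of the method of characteristics in random matrix theory [13].

For $\theta\in[q,1]$, let $\mathbb E_\theta$ refer to a set $S$ containing each index independently with probability $\theta$. Put
$$B=A+\frac{\theta-q}{1-q}t_*I,\qquad s_\theta=\frac{\theta t_*}{1-q}.$$
In §§4.1–4.2, the quantities $G=G_S$ and $\sigma_i=\sigma_i(S\setminus\{i\})$ are formed from $B$. Thus $0\preceq G\preceq I$, and $\sigma_i,s_\theta\in[c,C]$. Define
$$\delta_i=(\sigma_i-s_\theta)1_{i\in S},\qquad a_j=G_{jj}-1_{j\in S}/s_\theta,\qquad \Phi_j=\sum_{l\ne j}G_{lj}^4,$$
$$V_j=a_j^2+\Phi_j,\qquad W_j=\sum_iG_{ij}^2\delta_i^2 .$$
By (2), $\delta_j^2\le Ca_j^2$. At $\theta=1$ we have $G=R$, so $V_j\le C(d^2+\varphi)$.

For a function $F(\theta,S)$, differentiating the product measure gives
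$$-\theta\frac{d}{d\theta}\mathbb E_\theta F=\mathbb E_\theta\mathcal LF,\qquad \mathcal LF=-\theta\,\partial_\theta F+\sum_{i\in S}\big(F(S\setminus\{i\})-F(S)\big). \tag{4}$$
Since $-\theta\partial_\theta G=s_\theta G^2$, equation (2) yields
$$\mathcal LG=-G\operatorname{diag}(\delta)G. \tag{5}$$

**Lemma 8.** Let $J_i=V_j(S\setminus\{i\})-V_j(S)$. Then
$$\mathcal LV_j\le C(V_j+W_j),\qquad \sum_{i\in S}J_i^2\le CV_j^2 .$$

*Proof.* Everything vanishes if $j\notin S$, so let $j\in S$. Put $v_l=G_{lj}$ for $l\ne j$, and $v_j=0$. Write $v^3$ for the coordinatewise cube. We repeatedly use $\sum_lG_{il}^2\le1$.

Since $\mathcal L(1_{j\in S}/s_\theta)=0$, equation (5) gives $|\mathcal La_j|=|\sum_iG_{ij}^2\delta_i|\le W_j^{1/2}$. Deleting $i\ne j$ changes $a_j$ by $-\sigma_iv_i^2$, and deleting $j$ changes it by $-a_j$. Hence
$$\mathcal La_j^2=2a_j\mathcal La_j+a_j^2+\sum_{i\ne j}\sigma_i^2v_i^4\le C(V_j+W_j).$$

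For $l\ne j$, deleting $i$ changes $v_l$ by $-\sigma_iG_{ij}G_{il}$. Split the resulting change in $\Phi_j$ into the linear term $-4\sigma_iG_{ij}(Gv^3)_i$ and a remainder. For $i=j$ the remainder is $3\Phi_j$. For $i\ne j$, the absolute remainders sum to at most
$$C\sum_{i,l}\big(v_l^2v_i^2G_{il}^2+v_i^4G_{il}^4\big)\le C\Phi_j, \tag{6}$$
because $2v_l^2v_i^2\le v_l^4+v_i^4$. By (5) and $\|v^3\|^2\le\Phi_j$,
$$\mathcal L\Phi_j\le-4\langle v^3,G\operatorname{diag}(\delta)Ge_j\rangle+C\Phi_j\le4\sqrt{\Phi_jW_j}+C\Phi_j .$$
This proves the first claim.

For the second, $J_j=-V_j$. For $i\ne j$, the squared changes of $a_j^2$ sum to at most $C(a_j^2\Phi_j+\Phi_j^2)$. The squared linear terms for $\Phi_j$ sum to at most $C\|v\|_\infty^2\|v^3\|^2\le C\Phi_j^2$. By (6), the squared remainders also sum to at most $C\Phi_j^2$. ∎

### 4.2 Decoupling

The weights $G_{ij}^2$ in $W_j$ are random, and could concentrate on indices where $\delta_i$ is large. The next lemma rules this out with no loss depending on $n$.

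We use three standard inequalities for Bernoulli product measures [14, Chapters 4, 5, 7].

1. *Talagrand's inequality:* $\mathbb P(\mathcal B)\,\mathbb P(d_c(T,\mathcal B)\ge x)\le e^{-x^2/4}$, where
$$d_c(T,\mathcal B)=\sup_{u\ge0,\ \|u\|=1}\ \min_{T'\in\mathcal B}\sum_{i\in T\triangle T'}u_i .$$
2. *The logarithmic Sobolev inequality:* $\operatorname{Ent}(f^2)\le\frac12\sum_i\mathbb E\big(f(S\cup\{i\})-f(S\setminus\{i\})\big)^2$.
3. *The entropy inequality:* $\mathbb E[f^2Z]\le\operatorname{Ent}(f^2)+\mathbb Ef^2\,\log\mathbb Ee^Z$.

**Lemma 9.** Suppose $\|A\|\le\kappa$, and put $\mathfrak m=\mathfrak m(\theta)=\max_l\mathbb E_\theta V_l$. Then $\mathbb E_\theta W_j\le C\mathfrak m$ for every $j$.

*Proof.* The claim is trivial if $\mathfrak m=0$, so assume $\mathfrak m>0$.

*Step 1: each $\delta_l$ is sub-Gaussian at scale $\sqrt{\mathfrak m}$.* Fix $l$ and let $T=S\setminus\{l\}$. The number $\sigma_l(T)$ is the minimum of $w^\top Bw$ over vectors supported on $T\cup\{l\}$ with $w_l=1$. The minimizer is
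$$w(T)=e_l-G_TBe_l=\sigma_l(T)\,G_{T\cup\{l\}}e_l ,$$
and $Bw(T)$ vanishes on $T$. For $i\ne l$, put $z_i(T)=w_i(T)$ if $i\in T$, and $z_i(T)=(Bw(T))_i$ otherwise.

Write $w=w(T)$. If $w'$ is feasible for another set $T'\subseteq[n]\setminus\{l\}$, then
$$w'^\top Bw'=\sigma_l(T)+2\sum_{i\in T'\setminus T}z_i(T)w_i'+(w'-w)^\top B(w'-w).$$
Since $B\succeq I$, this is at least $\sigma_l(T)-\sum_{i\in T'\setminus T}z_i(T)^2$. Choosing $w'$ to be $w$ with the coordinates in $T\setminus T'$ set to zero gives a value at most $\sigma_l(T)+\|B\|\sum_{i\in T\setminus T'}z_i(T)^2$. Therefore
$$|\sigma_l(T')-\sigma_l(T)|\le\|B\|\sum_{i\in T\triangle T'}z_i(T)^2. \tag{7}$$

For $i\notin T\cup\{l\}$, equation (2) gives $z_i(T)=-\sigma_i(T)\,w_i(T\cup\{i\})$. So $|z_i(T)|\le C|(G_{T\cup\{i,l\}})_{il}|$ for every $i\ne l$. Consequently,
$$\mathbb E_\theta\sum_iz_i(T)^4\le C\theta^{-2}\mathbb E_\theta\Phi_l\le C\mathfrak m,\qquad \mathbb E_\theta(\sigma_l(T)-s_\theta)^2=\theta^{-1}\mathbb E_\theta\delta_l^2\le C\mathfrak m .$$
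By Markov's inequality there is $b=C\sqrt{\mathfrak m}$ such that
$$\mathcal G=\Big\{T:\ \sum_iz_i(T)^4\le b^2,\ \ |\sigma_l(T)-s_\theta|\le b\Big\}$$
has probability at least $1/2$.

For $x>0$, let $\mathcal B=\{T':|\sigma_l(T')-s_\theta|>(1+\|B\|x)b\}$. If $T\in\mathcal G$ and $T'\in\mathcal B$, then (7) gives $\sum_{i\in T\triangle T'}z_i(T)^2>xb$. Weights proportional to $z_i(T)^2$ show that $d_c(T,\mathcal B)\ge x$ on $\mathcal G$. Hence $\mathbb P(\mathcal B)\le2e^{-x^2/4}$. Since $\|B\|\le C$, it follows that
$$\mathbb E_\theta\exp\big(\delta_l^2/(C\mathfrak m)\big)\le2. \tag{8}$$

*Step 2: the weights have bounded total entropy.* By the logarithmic Sobolev inequality and (2),
$$\sum_l\operatorname{Ent}(G_{lj}^2)\le\frac1{2\theta}\,\mathbb E_\theta\sum_{i\in S}\sigma_i^2G_{ij}^2\|Ge_i\|^2\le C .$$
Apply the entropy inequality with $f=G_{lj}$ and $Z=\delta_l^2/(C\mathfrak m)$, use (8), and sum over $l$. Since $\sum_lG_{lj}^2\le1$, the lemma follows. ∎

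### 4.3 The upper bounds

In case (b), equation (4) and Lemmas 8 and 9 give
$$\mathfrak m(\theta)\le\mathfrak m(1)+C\int_\theta^1\mathfrak m(u)\,du.$$
Grönwall's inequality yields $\mathfrak m(q)\le C(d^2+\varphi)$.

In case (c), fix an integer $h\ge2$. Lemma 8 implies $|J_i|\le CV_j$. Taylor's formula and Young's inequality then give
$$\mathcal LV_j^h\le hV_j^{h-1}\mathcal LV_j+C_hV_j^{h-2}\sum_iJ_i^2\le C_h(V_j^h+W_j^h).$$
The matrix $(G_{ij}^2)$ has row and column sums at most one. By Jensen's inequality, $\sum_jW_j^h\le C_h\sum_jV_j^h$. Grönwall's inequality applied to $\mathbb E_\theta\sum_jV_j^h$ gives
$$\mathfrak m(q)\le C_hn^{1/h}(d^2+\varphi).$$

It remains to pass to a fixed subsample size. At $\theta=q$ we have $B=A$. With $s=s_q$,
$$\mathbb E_q(\sigma_j-s)^2\le C\mathfrak m(q).$$
The size of $S\setminus\{j\}$ is $\operatorname{Bin}(n-1,q)$, whose mean is within one of $k-1$. By the normal approximation, it is at most $k-1$ with probability at least $c$, and at least $k-1$ with probability at least $c$. Small $n$ are absorbed into $c$.

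The positive and negative parts of $\sigma_j(T)-s$ are monotone in $T$. Treating them separately gives $\mathbb E_j(\sigma_j(T)-s)^2\le C\mathfrak m(q)$ for uniform $(k-1)$-subsets.

Apply Lemma 6. Since $\sigma_j\ge1$, we have $\eta\le C\sqrt{\mathfrak m(q)}$. Also $\rho\le C$, $\|G_S\|\le1$, $\|A\|\le\kappa n$ and $kN\ge cn^2$. Thus
$$\Delta(t)\le C\big(\sqrt{\mathfrak m(q)}+n^{-1/2}\big),\qquad t=t_*\frac{n-k+1}{n-k}.$$
Finally, $|\Delta-\Delta(t)|\le|t-t_*|\le C/n$. This proves the first bound in (b), and it proves (c) on taking $h\ge1/(2\gamma)$.

For the second bound in (b), equation (3) gives $\Delta(t)\ge1-q$ when $t<0$. Since $\Delta\le C$, only the case $t\ge0$ with $\Delta(t)\le1/2$ remains, and Lemma 7 covers it.

### 4.4 The lower bound

We have $A(\bar G-R)=H((A+t_*I)\bar G-I)$, which has norm at most $\Delta$. Together with (3), this gives $d\le\Delta$.

For symmetric $Y$, write $\|Y\|_A=\|A^{1/2}YA^{1/2}\|$. This is the spectral radius of $AY$, so $\|\bar G-R\|_A\le\Delta$.

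Let $\bar G_m$ be the average of $G_S$ over $m$-subsets. By (2) and $G_S^2\preceq G_S\preceq A^{-1}$,
$$0\preceq\bar G_m-\bar G_{m-1}\preceq(\kappa/m)A^{-1}.$$
Hence $\|\bar G_m-\bar G_k\|_A\le2\kappa|m-k|/k$; for $m<k/2$, use the trivial bound $1$. Averaging over a binomial $m$, the matrix $\Gamma=\mathbb E_qG_S$ satisfies
$$\|\Gamma-R\|_A\le\Delta':=\Delta+2\kappa/\sqrt k .$$
In particular, $\|\Gamma-R\|\le\Delta'$ and $|(A(\Gamma-R)A)_{jj}|\le\kappa\Delta'$. Since $\varphi\le1$, we may assume $\Delta'\le1$.

Write $\sigma_j=\sigma_j(S\setminus\{j\})$ and $s=qt_*/(1-q)$. We have the exact identities
$$\Gamma_{jj}=q\,\mathbb E_q\sigma_j^{-1},\qquad (A-A\Gamma A)_{jj}=(1-q)\,\mathbb E_q\sigma_j,$$
$$R_{jj}=(1-H_{jj})/t_*,\qquad (A-ARA)_{jj}=t_*H_{jj}.$$
They give $\mathbb E_q\sigma_j=s+O(\Delta')$ and $\mathbb E_q\sigma_j^{-1}=s^{-1}+O(\Delta')$. Therefore
$$\operatorname{Var}\sigma_j\le\kappa\,\mathbb E_q\frac{(\sigma_j-s)^2}{\sigma_j}=\kappa\big(\mathbb E_q\sigma_j-2s+s^2\mathbb E_q\sigma_j^{-1}\big)\le C\Delta' .$$

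For $i\ne j$, put $U=S\setminus\{i,j\}$ and $G'=G_{U\cup\{i,j\}}$. By (2),
$$\sigma_j(U)-\sigma_j(U\cup\{i\})=\sigma_j(U)\,\sigma_j(U\cup\{i\})\,\frac{(G'_{ij})^2}{G'_{ii}}\ge(G'_{ij})^2 .$$
Since $\Gamma_{ij}=q^2\mathbb E_qG'_{ij}$, the left side has mean at least $\Gamma_{ij}^2$. Bessel's inequality for the orthonormal functions $(1_{i\in S}-q)/\sqrt{q(1-q)}$ gives
$$\operatorname{Var}\sigma_j\ge q(1-q)\sum_{i\ne j}\Gamma_{ij}^4 .$$
Finally, $H_{ij}=-t_*R_{ij}$ for $i\ne j$, and $\|(\Gamma-R)e_j\|\le\Delta'$. So $\sum_{i\ne j}H_{ij}^4\le C\Delta'$. This proves (a) and completes Theorem 1. ∎

## 5. Proofs of the corollaries

**Corollary 2.** Normalize $I\preceq A\preceq\kappa I$. For a positive diagonal $\Lambda$, put
$$\varsigma_i=1/[(A+\Lambda)^{-1}]_{ii}-\Lambda_{ii}.$$
This is the Schur complement at $i$ of $A+\Lambda-\Lambda_{ii}e_ie_i^\top$, so it lies in $[1,\kappa]$. By Brouwer's theorem, the map $\Lambda_{ii}\mapsto(1-q)\varsigma_i/q$ has a fixed point in $\frac{1-q}q[1,\kappa]^n$. At that point,
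$$H^\Lambda_{ii}=\varsigma_i/(\varsigma_i+\Lambda_{ii})=q.$$

Apply Theorem 1(b) to $A'=\Lambda^{-1/2}A\Lambda^{-1/2}$, whose condition number is at most $\kappa^2$. For this matrix,
$$\bar G'=\Lambda^{1/2}\bar G\Lambda^{1/2},\qquad t_*'=1,\qquad H'=\Lambda^{-1/2}H^\Lambda\Lambda^{1/2},\qquad d'=0.$$
Conjugating back changes norms and entries by bounded factors. ∎

**Corollary 3.** The hypotheses of Theorem 1(c) hold, and $\mu$ lies in a deterministic interval $[c,C]$. For $\mu$ in this interval, let
$$M_{ij}=\mu\Big(\sum_{l\ne i,j}x_lx_l^\top+\mu I\Big)^{-1}.$$
Let $M$ be the same operator with no index omitted. Since the features are bounded, $M\preceq M_{ij}\preceq CM$.

The inverse of the $\{i,j\}$ block of $(K+\mu I)^{-1}$ is $\mu I_2+(x_a^\top M_{ij}x_b)_{a,b\in\{i,j\}}$. Its determinant lies in $[c,C]$. Therefore
$$|R_{ii}-R_{jj}|\asymp|x_i^\top M_{ij}x_i-x_j^\top M_{ij}x_j|,\qquad |R_{ij}|\asymp|x_i^\top M_{ij}x_j| .$$
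Fix $\mu$ and condition on the other points. The two expressions inside the absolute values on the right are $C$-Lipschitz in $(z_i,z_j)$. Their means are $0$ and $m^\top M_{ij}m$, where $m=\mathbb Ex_1$.

Put $w=\sqrt{\log n/D}+n^{-1/2}$ and $b=m^\top Mm$. Apply Lévy's concentration inequality, with a union bound over pairs and over a $1/n$-net of $\mu$. With probability tending to one, for all $i\ne j$ and all $\mu$ in the interval,
$$|R_{ii}-R_{jj}|\le Cw,\qquad cb-Cw\le|R_{ij}|\le C(b+w).$$
Since $\|R\|\le C$, some off-diagonal entry is $O(n^{-1/2})$, so $b\le Cw$. As $H=I-t_*R$ has average diagonal $q$, we get $\varepsilon\le Cw$. Theorem 1(c) finishes the proof. ∎

## 6. Proof of Theorem 4

Write $\psi=\psi_n$, and note that $\psi\ge n^{-1/2}$.

**Step 1: uniform concentration of the Schur complements.** Let
$$M_T(\alpha)=\alpha(X_T^\top X_T+\alpha I)^{-1},$$
extended continuously to $\alpha\in[0,\infty]$. It lies between $0$ and $I$, increases in $\alpha$, and decreases in $T$. The matrix $M_T(0)$ projects onto the orthogonal complement of the rows in $T$. Whenever $\sigma_i(T)$ is defined,
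$$\sigma_i(T)=\alpha+x_i^\top M_T(\alpha)x_i .$$

For $|T|=k-1$, let $F(k,\alpha)$ be the expectation of $\operatorname{tr}\Sigma M_T(\alpha)$ over the data. Define
$$\zeta(k,\alpha)=\frac1n\max_i\Big(\mathbb E_i\big(x_i^\top M_T(\alpha)x_i-F(k,\alpha)\big)^2\Big)^{1/2},$$
where $\mathbb E_i$ still averages only over $T$.

Removing a row changes $M_T$ by a matrix of rank at most one and norm at most one. So $F$ is $C$-Lipschitz in $k$. By the bounded differences inequality, $\|\operatorname{tr}\Sigma M_T-F\|_{L^r}\le C\sqrt{rn}$. Combining this with (Q) and Jensen's inequality gives, for each fixed $(k,\alpha)$,
$$\mathbb E\,\zeta(k,\alpha)^r\le n(C\omega)^r. \tag{9}$$

Choose $O(1/\psi)$ values of $k$, including $1$ and $n$, with gaps at most $2\psi n$. For each, choose $O(1/\psi)$ values of $\alpha$, including $0$ and $\infty$, between which $F(k,\cdot)$ increases by at most $\psi n$.

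Given any $(k,\alpha)$, take neighboring grid sizes $k_1\le k\le k_2$. Let $\alpha_1\ge\alpha$ be the next grid penalty for $k_1$, and let $\alpha_2\le\alpha$ be the previous one for $k_2$. Then $F(k_1,\alpha_1)-F(k_2,\alpha_2)\le C\psi n$. Coupling the subsets to be nested and using monotonicity gives
$$\zeta(k,\alpha)\le\zeta(k_1,\alpha_1)+\zeta(k_2,\alpha_2)+C\psi .$$
Hence, by (9) and the definition of $\psi$,
$$\Big\|\sup_{k,\alpha}\zeta\Big\|_{L^r}\le C\psi+C\omega(n/\psi^2)^{1/r}\le C\psi. \tag{10}$$

We now work on the event $\|K\|\le n/\tau$. We apply Lemma 6 with $s=\alpha+F(k,\alpha)$, using $kN\ge n$.

**Step 2: the region $\mathcal D_1$.** Here $\sigma_i(T)\ge\tau n$, so $\eta\le\zeta/\tau$. Also $\operatorname{cond}(A)\le C$. Lemma 6 gives $\Delta(t)\le C(\zeta+n^{-1/2})$. By (10) and Lemma 7, $\sup_{\mathcal D_1}\Delta=O_P(\psi)$.

**Step 3: the region $\mathcal D_2$.** By (S), any $k_0+1$ rows are almost surely linearly independent. So $\bar G$ and $t_*$ are defined even at $\alpha=0$.

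The projection $M_T(0)$ has rank at least $\tau p$. Hence $s\ge c(n+\alpha)\ge c\|A\|$ and $t\ge\tau s$. In particular, $\operatorname{cond}(A+tI)\le C$.

Put $U=x_i^\top M_T(0)x_i/(c_0n)$. By (S), for large $n$,
$$\mathbb E[U^{-2};\,U\le\tfrac12]\le\sum_{j\ge1}4^{j+1}2^{-jc_0n}\le C2^{-c_0n}.$$
By Markov's inequality, with probability tending to one, $\mathbb E_i[U^{-2};\,U\le\frac12]\le1/n$ for all $i$ and all $k\le k_0$.

When $U>1/2$, we have $|s/\sigma_i-1|\le C|s-\sigma_i|/n$. When $U\le1/2$, the bounds $\sigma_i\ge\alpha+c_0nU$ and $s\le\alpha+Cn$ give $|s/\sigma_i-1|\le C/U$. So, uniformly on $\mathcal D_2$,
$$\eta\le C(\zeta+n^{-1/2}).$$

Furthermore,
$$\mathbb E\|G_S\|\le\operatorname{tr}\bar G=q\sum_i\mathbb E_i\sigma_i^{-1}\le\frac{k(1+\eta)}s,\qquad \|\bar G\|\le\frac{1+\Delta(t)}t .$$
Since $N\ge\tau n$, Lemma 6 gives, whenever $\eta\le1$,
$$\Delta(t)\le C(\eta+n^{-1/2})\sqrt{1+\Delta(t)} .$$
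As $\Delta(t)$ is finite, this implies $\Delta(t)\le C(\eta+n^{-1/2})$.

Equation (10) and Lemma 7 now give $\sup_{\mathcal D_2}\Delta=O_P(\psi)$. They also give $t_*\ge t/2\ge cn$ throughout $\mathcal D_2$, with probability tending to one.

**Step 4: consequences.** With probability tending to one, $\|R\|\le C/n$ throughout $\mathcal D$, so $\|X^\top R\|\le Cn^{-1/2}$. Thus the estimators $\hat\beta_\mu$ are uniformly $O_P(1)$, and
$$\|\tilde\beta_{k,\alpha}-\hat\beta_\mu\|\le C\Delta\|y\|/\sqrt n .$$
The risk is Lipschitz on bounded sets, which proves (a).

For (b), we have $\|K\bar G-KR\|\le\Delta$. In the stated regions $\mu\ge cn$, so
$$1-\operatorname{tr}(KR)/n\ge\mu/(\|K\|+\mu)\ge c.$$
The claim follows from the definition of $\operatorname{gcv}$.

For (c), condition (Q) with $M=I$ gives $\operatorname{tr}K\ge cn^2$ with probability tending to one. For $\mu'>\mu\ge cn$, the resolvent identity then gives
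$$\mathrm{df}(\mu)-\mathrm{df}(\mu')\ge cn^2\Big(\frac1\mu-\frac1{\mu'}\Big),\qquad \|\hat\beta_\mu-\hat\beta_{\mu'}\|\le\|X\|\|y\|\Big(\frac1\mu-\frac1{\mu'}\Big).$$
Now $\mathrm{df}(\mu(k,0))=k$. If $\mathrm{df}(\mu)\le k_0$, take $k=\lceil\mathrm{df}(\mu)\rceil$. Then $\mu\ge\mu(k,0)\ge cn$, and $\|\hat\beta_\mu-\hat\beta_{\mu(k,0)}\|=O_P(1/n)$ uniformly. By (a), the first quantity in (c) is at most the second plus $O_P(\psi)$.

Next, $\mathrm{df}(\mu(k,\alpha))\le\operatorname{tr}H=k$. By (a), the second quantity is at most the third plus $O_P(\psi)$. The third is at most the first. ∎

## 7. Proof of Theorem 5

**(a)** Rescaling the rows shows that $\bar G_{ii}=w_i/\|x_i\|^2$, where the numbers $w_i>0$ depend only on the directions of the rows. Given the directions, the variables $\|x_i\|^2$ are independent $\chi^2_p$.

Let $h=c\sqrt{\log n/n}$ with $c$ small. Cramér's moderate deviation theorem gives $\mathbb P(\chi_p^2\ge(1+h)p)\ge n^{-1/2}$ for large $n$. Also $\mathbb P(\chi^2_p\le p)\ge1/2$.

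Form $\lfloor n/2\rfloor$ disjoint pairs $(i,j)$, each ordered so that $w_i\ge w_j$. Given the directions, the events $\bar G_{ii}\ge(1+h)\bar G_{jj}$ are independent, and each has probability at least $n^{-1/2}/2$. So one of them occurs with probability tending to one.

By (3), both $t\bar G_{ii}$ and $t\bar G_{jj}$ are within $\Delta(t)$ of $1-q\ge\tau$. For $t\le0$ this gives $\Delta(t)\ge\tau$. For $t>0$ it gives
$$1-q+\Delta(t)\ge(1+h)\big(1-q-\Delta(t)\big),$$
so $\Delta(t)\ge\tau h/3$.

**(b)** We use the theorem of Pillai and Meng [15]. It states that if $U,V$ are independent centered Gaussian vectors with the same covariance matrix and positive variances, then every fixed convex combination of the ratios $U_j/V_j$ is standard Cauchy.

Let $Z=X\Sigma^{-1/2}$. Then $\Sigma^{1/2}(\tilde\beta_{p,0}-\beta_0)=\nu b$, where $b$ is the average of $Z_S^{-1}\xi_S$ over $|S|=p$.

Condition on columns $2,\dots,p$ of $Z$. For each $S$, choose a unit vector $u_S\in\mathbb R^n$ supported on $S$ and orthogonal to these columns. Then
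$$(Z_S^{-1}\xi_S)_1=\frac{u_S^\top\xi}{u_S^\top Ze_1}.$$
The vectors $(u_S^\top\xi)_S$ and $(u_S^\top Ze_1)_S$ are independent centered Gaussian vectors with the same covariance and unit variances. So $b_1$ is standard Cauchy.

The law of $b$ is rotation invariant, so every unit projection of $b$ is standard Cauchy. The same is true of $g/|g_0|$. The Cramér–Wold theorem finishes the proof. ∎

## References

1. J.-H. Du, P. Patil, A. K. Kuchibhotla. Subsample ridge ensembles: equivalences and generalized cross-validation. ICML 2023; arXiv:2304.13016.
2. P. Patil, J.-H. Du. Generalized equivalences between subsampling and ridge regularization. arXiv:2305.18496.
3. J.-H. Du, P. Patil. Implicit regularization paths of weighted neural representations. arXiv:2408.15784.
4. P. C. Bellec, J.-H. Du, T. Koriyama, P. Patil, K. Tan. Corrected generalized cross-validation for finite ensembles of penalized estimators. arXiv:2310.01374.
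5. T. Koriyama, P. Patil, J.-H. Du, K. Tan, P. C. Bellec. Precise asymptotics of bagging regularized M-estimators. arXiv:2409.15252.
6. D. Kunisky. Generic MANOVA limit theorems for products of projections. arXiv:2301.09543.
7. C. Niu, Z. Liao, Z. Ling, M. W. Mahoney. Fundamental bias in inverting random sampling matrices with application to sub-sampled Newton. arXiv:2502.13583.
8. M. Mutný, M. Dereziński, A. Krause. Convergence analysis of block coordinate algorithms with determinantal sampling. AISTATS 2020.
9. Z. Bai, J. W. Silverstein. *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer, 2010.
10. M. Rudelson, R. Vershynin. Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18 (2013). R. Adamczak. A note on the Hanson–Wright inequality for random vectors with dependencies. *Ibid.* 20 (2015).
11. M. Rudelson, R. Vershynin. Small ball probabilities for linear images of high-dimensional distributions. *IMRN* (2015).
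12. M. Dereziński, F. Liang, Z. Liao, M. W. Mahoney. Precise expressions for random projections: low-rank approximation and randomized Newton. NeurIPS 2020.
13. P. von Soosten, S. Warzel. Random characteristics for Wigner matrices. *Electron. Commun. Probab.* 24 (2019).
14. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
15. N. S. Pillai, X.-L. Meng. An unexpected encounter with Cauchy and Lévy. *Ann. Statist.* 44 (2016), 2089–2097.
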